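# Existential closedness and Siegel's lemma in Nevanlinna theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the globally valued fields of value distribution theory are existentially closed. This happens only for the field of algebraic functions, and passing to germs at infinity does not change the answer. The obstruction is the failure of Siegel's lemma. For every order of growth and any number of unknowns, we construct a linear equation with entire coefficients whose non-zero algebroid solutions all grow at least as fast as the coefficients.

## Introduction

The resemblance between value distribution theory and Diophantine approximation, observed by Osgood and made into a dictionary by Vojta [Vo], places meromorphic functions next to algebraic numbers and algebraic functions. Jensen's formula takes the place of the product formula, and Nevanlinna's characteristic takes that of the height. Gubler [Gu] gave a theory of heights which covers the three situations. Ben Yaacov and Hrushovski [BH] turned the analogy into a question of model theory by introducing *globally valued fields*, that is, fields with a height satisfying the product formula (see also [BDHS]).

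A globally valued field is *existentially closed* if every finite system of equations and height conditions which is solvable in an extension is approximately solvable in the field itself. The theory has three basic examples. The first is the algebraic closure of $k(t)$, which is existentially closed by [BH, Theorem 2.1]. The second is $\overline{\mathbb Q}$, for which Szachniewicz [Sz] proved the same property. The third comes from Nevanlinna theory. It is shown in [BH] to have the same universal theory as the algebraic closure of $\mathbb C(t)$, which makes a part of Vojta's dictionary a theorem. To our knowledge, its existential closedness has remained undecided. The purpose of this article is to decide it.

Let us describe this third example. Let $\mathcal A$ be the algebraic closure of the field $\mathcal M$ of meromorphic functions on $\mathbb C$. Its elements are the algebroid functions. For a non-zero tuple $x$ in $\mathcal A$, let $T(r,x)$ be the characteristic function of the corresponding point of projective space. Fix a function $\eta(r)$ tending to $+\infty$ and an ultrafilter $\mathfrak u$ on $[1,+\infty[$ converging to $+\infty$, and set
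$$h(x)=\lim_{\mathfrak u}\frac{T(r,x)}{\eta(r)},\qquad K=\{a\in\mathcal A\mid h(1,a)<+\infty\},\qquad \lambda=\lim_{\mathfrak u}\frac{\eta(r)}{\ln r}\in[0,+\infty].$$
Then $(K,h)$ is a globally valued field. When $\lambda=+\infty$, the height does not see any bounded part of the plane. One may then replace $\mathcal M$ by the field $\mathcal M_\infty$ of germs of functions meromorphic outside some disc, and $\mathcal A$ by its algebraic closure $\mathcal A_\infty$. This gives a second globally valued field $K_\infty$.

**Theorem A.**
1. *The field $K$ is existentially closed if and only if $0<\lambda<+\infty$. In this case it is the algebraic closure of $\mathbb C(z)$.*
2. *If $\lambda=+\infty$, the field $K_\infty$ is not existentially closed either.*

The obstruction is already visible on a single linear equation
$$f_0x_0+\cdots+f_nx_n=0.\tag{$*$}$$
Such an equation always has a non-zero solution of height at most $h(f)$, with only two non-zero coordinates. Over the algebraic closure of $k(t)$, the absolute Siegel lemma of Roy and Thunder [RT] lowers this bound to $h(f)/n+\varepsilon$. In Nevanlinna theory, the trivial bound turns out to be optimal.

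**Theorem B.** *Let $w$ be an entire function, and let $\psi$ be a function such that $\psi(r)/\ln r\to+\infty$. There exist entire functions $w_0=w,w_1,w_2,\ldots$ such that, for any $n\geqslant1$, the tuple $f=(w_0,\ldots,w_{n-1},-1)$ has the following properties.*
1. *One has $T(r,f)=T(r,(1,w))+O(1)$.*
2. *Every non-zero solution $x$ of $(*)$ with coordinates in $\mathcal A$, or in $\mathcal A_\infty$, satisfies*
$$T(r,x)\geqslant T(r,f)-\psi(r)$$
*for all sufficiently large $r$.*

There is no exceptional set of radii in this statement, and no restriction on the degree of $x$. It follows that the agreement of universal theories proved in [BH] does not extend to sentences with one alternation of quantifiers. It also follows that Zhang's inequality of successive minima [Zh, Theorem 5.2] fails over these fields. Hultberg [Hu, §2.6] expected such a failure for some globally valued fields.

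The failure is not due to a lack of small solutions on any given disc. For a tuple $x$ of entire functions with $x(0)\neq0$, let
$$T^\circ(r,x)=\int_0^{2\pi}\ln\|x(re^{i\theta})\|_2\,\frac{\mathrm d\theta}{2\pi}-\ln\|x(0)\|_2 ,$$
where $\|\cdot\|_2$ is the Hermitian norm. This is the Ahlfors–Shimizu characteristic when the coordinates have no common zero, and it bounds that characteristic from above in general.

**Theorem C.** *Let $f=(f_0,\ldots,f_{n-1},-1)$ be a tuple of entire functions. For any $r>0$ and $\varepsilon>0$, the equation $(*)$ has entire solutions $x^{(1)},\ldots,x^{(n)}$, linearly independent at the origin, such that*
$$\sum_{j=1}^nT^\circ(r,x^{(j)})\leqslant T^\circ(r,f)+\varepsilon .$$

The proofs are elementary. Two solutions of $(*)$ in three unknowns cannot both be small unless they are proportional, which is the classical gap principle of Diophantine approximation. For Theorem B, we arrange that the equation has very small solutions with essential singularities, so that they are not algebroid. These then repel all algebroid solutions. They are given by series of rational functions with rapidly decreasing coefficients, in the manner of Borel's monogenic functions.

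To deduce Theorem A, we build an extension in which the generic solution has small height. For this we use the method by which Chen and Moriwaki [CM, §§2.4–2.5] compactify transcendental extensions of adelic curves. Theorem C is an application of the matrix factorization theorem of Wiener and Masani [WM].

The first chapter recalls globally valued fields and characteristic functions. The second shows that existential closedness implies Siegel's lemma in three unknowns. Theorems B and C are proved in the third chapter, and Theorem A in the fourth.

## Chapter 1. Reminder and preliminaries

### 1.1. Globally valued fields

Only heights without Archimedean error occur in this article. For these, the following formulation is convenient.

**1.1.1. Definition.** Let $k$ be a field. A *height* on $k$ is a real function $h$ on the set of non-zero finitely generated additive subgroups of $k$, such that

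- (a) $h(MN)=h(M)+h(N)$, where $MN$ is the subgroup generated by the products;
- (b) $h(M)\leqslant h(N)$ if $M\subseteq N$;
- (c) $h(\mathbb Za)=0$ for any $a\in k^\times$.

The pair $(k,h)$ is called a *globally valued field*. For a non-zero tuple $x$, we denote by $h(x)$ the height of the subgroup generated by its coordinates. The axioms give
$$0\leqslant h(x)\leqslant\sum_i h(1,x_i).\tag{1.1}$$

**1.1.2. Remark.** In [BDHS], a height with Archimedean error $0$ is a function on tuples. It is invariant under permutations, additive for the Segre product and monotone under concatenation. It satisfies $h(1,1)=0$, $h(x+y)\leqslant h(x,y)$ and the product formula.

Definition 1.1.1 clearly implies these axioms. Conversely, under these axioms, repeating a coordinate does not change the height. Taking Segre squares then gives $h(1,-1)=h(1,0)=0$. Hence one may append $0$, the opposite of a coordinate, or the sum of two coordinates without changing the height. Thus $h(x)$ depends only on the subgroup generated by the coordinates, and the two definitions agree.

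**1.1.3. Definition.** We say that $(k,h)$ is *existentially closed* if the following holds. Let $(k',h')$ be an extension of $(k,h)$, let $a$ be a tuple in $k'$, and let $\varepsilon>0$. Consider finitely many polynomial equations and inequations over $k$ satisfied by $a$, and finitely many tuples $P_j$ of polynomials over $k$ with $P_j(a)\ne0$. Then there exists a tuple $b$ in $k$ which satisfies these equations and inequations, and such that $P_j(b)\neq0$ and $|h(P_j(b))-h'(P_j(a))|<\varepsilon$ for all $j$.

If $M$ is a non-zero finitely generated subgroup of a polynomial ring over $k$, we denote by $c(M)$ the subgroup of $k$ generated by the coefficients of its elements, and we write $h(M)=h(c(M))$. We use the same notation for a single polynomial.

**1.1.4. Lemma (Gauss's lemma).** *For two such subgroups $M$ and $N$, one has $h(MN)=h(M)+h(N)$.*

*Proof.* Let $(F_i)$ and $(G_j)$ be generators of $M$ and $N$. With new variables $U_i$ and $V_j$, put $F=\sum U_iF_i$ and $G=\sum V_jG_j$. Then $c(F)=c(M)$, $c(G)=c(N)$ and $c(FG)=c(MN)$. By the Dedekind–Mertens lemma [AG], there exists $e\in\mathbb N$ such that
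$$c(F)^{e+1}c(G)=c(F)^e\,c(FG).$$
This lemma is often stated for ideals. The version for subgroups follows by taking indeterminate coefficients over $\mathbb Z$, since both sides are then generated by forms of the same bidegree. It remains to apply (a). $\square$

### 1.2. Characteristic functions

Let $R\geqslant1$, and let $U\subseteq\mathbb C$ be a domain containing $\{|z|\geqslant R\}$. By a *covering* of $U$ we mean a proper non-constant holomorphic map $\pi:Y\to U$, where $Y$ is a connected Riemann surface. Let $d$ be its degree. We identify functions on $U$ with their pull-backs to $Y$.

For a non-zero tuple $x$ of meromorphic functions on $Y$, write $\|x\|=\max_i|x_i|$ and $\operatorname{ord}_p(x)=\min_i\operatorname{ord}_p(x_i)$. For $r\geqslant R$, let
$$T_R(r,x)=\frac1d\int_0^{2\pi}\sum_{\pi(p)=re^{i\theta}}\ln\|x(p)\|\,\frac{\mathrm d\theta}{2\pi}-\frac1d\sum_{R<|\pi(p)|<r}\operatorname{ord}_p(x)\ln\frac r{|\pi(p)|}.\tag{1.2}$$
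When $x$ consists of a single function $g$, we denote this number by $J_R(r,g)$.

The following properties are immediate from (1.2).

- The function $T_R$ is invariant under pull-back to a further covering.
- It is additive for the Segre product.
- If the coordinates of $x$ are integral linear combinations of those of $y$, then $T_R(r,x)\leqslant T_R(r,y)+O(1)$.
- A change of $R$ modifies $T_R(r,x)$ by $O(\ln r)$.

Let $G(z)=\prod_{\pi(p)=z}g(p)$ be the norm of $g$, the points being counted with multiplicities. Assume that $G$ has no zero and no pole on the circle $|z|=R$, and let $\nu$ be its winding number along this circle. Jensen's formula for an annulus reads
$$d\,J_R(r,g)=\int_0^{2\pi}\ln|G(Re^{i\theta})|\,\frac{\mathrm d\theta}{2\pi}+\nu\ln\frac rR .\tag{1.3}$$
In particular, $J_R(r,g)=O(\ln r)$ for any non-zero $g$ and any $R$.

When $U=\mathbb C$, the classical characteristic $T(r,x)$ is obtained by extending the last sum in (1.2) to all $p$ with $|\pi(p)|<r$, the points above $0$ having weight $\ln r$. It differs from $T_R(r,x)$ by $O(\ln r)$, and it is constant when $x$ is a single function. For $g\in\mathcal M$, the function $T(r,(1,g))$ is Nevanlinna's characteristic of $g$. Its quotient by $\ln r$ tends to $+\infty$ unless $g$ is rational (see [Ha, Chapter 1]). For an entire function $w$, it equals
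$$m(r,w)=\int_0^{2\pi}\ln^+|w(re^{i\theta})|\,\frac{\mathrm d\theta}{2\pi}.$$

### 1.3. The fields $K$ and $K_\infty$

Every finite extension of $\mathcal M$ is the field of meromorphic functions on a covering of $\mathbb C$ (see [Fo, §8]). Similarly, a finite extension of $\mathcal M_\infty$ corresponds to a covering of the exterior of a disc which remains connected when the disc is enlarged. Hence $T(r,x)$ is defined for non-zero tuples in $\mathcal A$. For tuples in $\mathcal A_\infty$ we set $T(r,x)=T_R(r,x)$ with $R$ large, which is well defined up to $O(\ln r)$.

By §1.2, the sets $K$ and $K_\infty$ of the introduction are fields, and $h$ is a height on each of them. Recall that $K_\infty$ is only considered when $\lambda=+\infty$.

If $a^e+a_1a^{e-1}+\cdots+a_e=0$, the usual bounds for the roots of a polynomial give
$$h(1,a)\leqslant\sum_{i=1}^eh(1,a_i).\tag{1.4}$$
Therefore $K$ and $K_\infty$ are algebraically closed. Conjugate elements have the same characteristic, so the minimal polynomial over $\mathcal M$ of an element of $K$ has coefficients in $K$. Thus $K$ is the algebraic closure of $K\cap\mathcal M$. Likewise, $K_\infty$ is the algebraic closure of $K_\infty\cap\mathcal M_\infty$.

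## Chapter 2. Linear equations over existentially closed fields

In this chapter, $(k,h)$ is an algebraically closed globally valued field and $f=(f_0,f_1,f_2)$ is a non-zero element of $k^3$. Let $E\subset k^3$ be the plane of solutions of $(*)$, and let
$$\mu(f)=\inf_{x\in E\setminus\{0\}}h(x).$$

### 2.1. The generic solution

The following construction extends the height by Gauss norms. It restores the product formula by giving each irreducible polynomial a weight equal to its height, shifted by a multiple of its degree. This is the method of [CM, §§2.4–2.5], applied here with the negative shift $-\mu(f)$.

**2.1.1. Proposition.** *There exist an extension $(k',h')$ of $(k,h)$ and a non-zero solution $\xi\in k'^3$ of $(*)$ such that $h'(\xi)=h(f)-\mu(f)$.*

*Proof.* Write $\mu=\mu(f)$. We identify $x\in E$ with the linear form $x_0X_0+x_1X_1+x_2X_2$. Let $S=\bigoplus_dS_d$ be the subalgebra of $k[X_0,X_1,X_2]$ generated by $E$. It is a polynomial ring in two variables. Since $k$ is algebraically closed, every non-zero $G\in S_d$ is a constant times a product of $d$ elements of $E$. By Lemma 1.1.4,
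$$h(G)\geqslant \mu\deg(G).\tag{2.1}$$

Let $k'$ be the field of quotients of homogeneous elements of $S$ of the same degree. A non-zero finitely generated subgroup $M$ of $k'$ can be written as $M=aM_0$. Here $a$ is a quotient of homogeneous elements, and $M_0$ is a subgroup of some $S_d$ whose elements have no non-constant common factor. Since $S$ is factorial, $M_0$ is unique up to a factor in $k^\times$. We write $\deg(M_0)=d$ and define
$$h'(M)=h(M_0)-\mu\deg(M_0).$$

This function extends $h$. If $M$ is cyclic, one can take $M_0=\mathbb Z$, so (c) holds. By factoriality one can take $(MN)_0=M_0N_0$, so (a) follows from Lemma 1.1.4.

To check (b), let $M\subseteq N=aN_0$. Let $G$ be the greatest common divisor of the elements of $a^{-1}M\subseteq N_0$. We may take $M_0=G^{-1}a^{-1}M$. Then $GM_0\subseteq N_0$ and $\deg(N_0)=\deg(G)+\deg(M_0)$. By Lemma 1.1.4 and (2.1),
$$h(N_0)\geqslant h(G)+h(M_0)\geqslant\mu\deg(G)+h(M_0).$$
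Hence $h'(N)\geqslant h'(M)$, and $h'$ is a height on $k'$.

Finally, the three linear forms
$$\ell_0=f_1X_2-f_2X_1,\qquad\ell_1=f_2X_0-f_0X_2,\qquad\ell_2=f_0X_1-f_1X_0$$
belong to $E$ and span it, so they have no common factor. They satisfy $\sum f_i\ell_i=0$, and their coefficients generate the same group as the $f_i$. For any non-zero $\ell\in E$, the tuple $\xi=(\ell_0/\ell,\ell_1/\ell,\ell_2/\ell)$ is therefore a solution of height $h(f)-\mu$. $\square$

### 2.2. Siegel's lemma

**2.2.1. Corollary.** *If $(k,h)$ is existentially closed, then $h$ is not identically zero, and $\mu(f)\leqslant\frac12h(f)$ for any $f\in k^3\setminus\{0\}$.*

*Proof.* If $h=0$, then $k(t)$ with its usual height is an extension of $(k,h)$ in which $(1,t)$ has height $1$. This contradicts existential closedness.

For the second assertion, apply Definition 1.1.3 to the solution $\xi$ of Proposition 2.1.1. For any $\varepsilon>0$, we obtain a non-zero solution in $k^3$ of height at most $h(f)-\mu(f)+\varepsilon$. Hence $\mu(f)\leqslant h(f)-\mu(f)$. $\square$

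## Chapter 3. Linear equations with entire coefficients

### 3.1. A gap principle

Let $w,w_0,\ldots,w_{n-1}$ be entire functions. Let $\pi:Y\to U$ and $R$ be as in §1.2, and let $x=(x_0,\ldots,x_n)$ be a non-zero tuple of meromorphic functions on $Y$ such that
$$x_0w_0+\cdots+x_{n-1}w_{n-1}=x_n.\tag{3.1}$$

**3.1.1. Proposition.** *Let $b_0,\ldots,b_{n-1}$ be meromorphic functions on $U$, and let $q$ be a non-zero polynomial such that all $qb_i$ are holomorphic on $U$. Let $r\geqslant R$ and $C\geqslant1$ be such that*
$$|b_i|\leqslant C\quad\text{and}\quad|w_i-b_iw|\leqslant C\qquad\text{on the circle }|z|=r .$$
*If $g=x_0b_0+\cdots+x_{n-1}b_{n-1}$ is not identically zero, then*
$$T_R(r,x)\geqslant m(r,w)+J_R(r,g)-\deg(q)\ln r-\ln\big((n+1)C\big).$$

*Proof.* By (3.1), one has $gw=x_n-\sum_{i<n}x_i(w_i-b_iw)$. Above the circle $|z|=r$, both $|g|$ and $|gw|$ are thus bounded by $(n+1)C\|x\|$. In other words,
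$$\ln|g|+\ln^+|w|\leqslant\ln\|x\|+\ln\big((n+1)C\big).$$
Moreover, for any $p\in Y$,
$$-\operatorname{ord}_p(g)\leqslant-\operatorname{ord}_p(x)+\operatorname{ord}_p(q\circ\pi).$$
We insert these two inequalities in (1.2). The weights $\ln(r/|\pi(p)|)$ lie between $0$ and $\ln r$, and $\sum_p\operatorname{ord}_p(q\circ\pi)\leqslant d\deg(q)$. The assertion follows. $\square$

**3.1.2. Example.** Let $w=w_0=e^z$, and let $w_1$ be the sum of the terms of non-negative degree in the Laurent series of $e^{z+1/z}$. Take $b_0=1$ and $b_1=e^{1/z}$. The hypotheses on the $b_i$ hold on $U=\mathbb C^\times$ for all $r\geqslant1$, with $q=1$ and $C=e^2$.

If $x$ is a non-zero solution in $\mathcal A$, then $x_0+x_1e^{1/z}$ is not identically zero, because of the essential singularity at $0$. Hence
$$T(r,x)\geqslant r/\pi-O(\ln r),$$
whereas Siegel's lemma predicts a solution of characteristic about $r/2\pi$.

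This equation does have a bounded solution in $\mathcal M_\infty$. To exclude such solutions, we now use singularities which tend to infinity.

### 3.2. Proof of Theorem B

**Step 1: construction of the coefficients.** Choose a partition of the positive integers into infinite sets $C_1,C_2,\ldots$. Let $(c_k,l_k)_{k\geqslant1}$ be an enumeration of all pairs of positive integers, and put
$$\beta_k=(z-c_k)^{-l_k},\qquad q_k=\prod_{j\leqslant k}(z-c_j)^{l_j}.$$
Write $\beta_kw=D_k+\rho_k$, where $\rho_k$ is the principal part of $\beta_kw$ at $c_k$ and $D_k$ is entire.

Since $\psi(r)/\ln r\to+\infty$, there is an increasing sequence $r_k\to+\infty$ such that
$$r_k\geqslant c_k+1\qquad\text{and}\qquad\deg(q_k)\ln r\leqslant\tfrac12\psi(r)\ \text{ for all }r\geqslant r_k.\tag{3.2}$$
We then choose $\varepsilon_k>0$ so small that
$$\varepsilon_k|D_k|\leqslant2^{-k}\ \text{ for }|z|\leqslant r_k,\qquad\varepsilon_k\max\{|\beta_k|,|\rho_k|\}\leqslant2^{-k}\ \text{ for }|z-c_k|\geqslant1/k.\tag{3.3}$$
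For $i\geqslant1$ and $N\geqslant1$, we set
$$w_i=\sum_{c_k\in C_i}\varepsilon_kD_k,\qquad b_i=\sum_{c_k\in C_i}\varepsilon_k\beta_k,\qquad b_{i,N}=\sum_{c_k\in C_i,\ k\leqslant N}\varepsilon_k\beta_k .$$
We also set $w_0=w$ and $b_0=b_{0,N}=1$.

By (3.3), each $w_i$ is entire, and $b_{i,N}$ converges to $b_i$ locally uniformly on $\mathbb C\setminus C_i$. Let $c\in C_i$. The terms of $b_i$ with $c_k\neq c$ add up to a function holomorphic near $c$. The other terms form a Laurent series in which every negative power of $z-c$ occurs. Thus $b_i$ has an essential singularity at each point of $C_i$, and it is holomorphic elsewhere.

**Step 2: estimates on circles.** One has
$$w_i-b_{i,N}w=-\sum_{c_k\in C_i,\ k\leqslant N}\varepsilon_k\rho_k+\sum_{c_k\in C_i,\ k>N}\varepsilon_kD_k .$$
Assume that $r_N\leqslant|z|\leqslant r_{N+1}$. Then $|z-c_k|\geqslant1$ for $k\leqslant N$, and $|z|\leqslant r_k$ for $k>N$. Hence (3.3) gives, for all $i\geqslant0$,
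$$|b_{i,N}|\leqslant1\quad\text{and}\quad|w_i-b_{i,N}w|\leqslant1\qquad(r_N\leqslant|z|\leqslant r_{N+1}).\tag{3.4}$$
In particular, $|w_i|\leqslant|w|+1$ for $|z|\geqslant r_1$. The coordinates of $f$ are entire, and they include $w$ and $-1$. Therefore $T(r,f)=m(r,w)+O(1)$, which is assertion (1).

**Step 3: non-vanishing.** Let $x$ be a non-zero solution of (3.1), defined on a covering $\pi:Y\to U$, where $U$ is either $\mathbb C$ or the exterior of a disc. By (3.1), the functions $x_0,\ldots,x_{n-1}$ are not all zero. The function
$$g=x_0b_0+\cdots+x_{n-1}b_{n-1}$$
is meromorphic on the connected surface $Y\setminus\pi^{-1}(\mathbb Z)$. We claim that it is not identically zero.

This is clear if $x_1=\cdots=x_{n-1}=0$, since then $g=x_0$. Otherwise, choose $i\in\{1,\ldots,n-1\}$ with $x_i\ne0$, a point $c\in C_i\cap U$, and a point $p$ above $c$. The term $x_ib_i$ has an essential singularity at $p$, while all the other terms are meromorphic at $p$. The claim follows.

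**Step 4: conclusion.** The zeros of $g$ and the poles of the $x_i$ form a countable set. We can therefore choose $R\geqslant1$, not an integer, such that $U\supseteq\{|z|\geqslant R\}$ and none of these points lies above the circle $|z|=R$.

Put $g_N=\sum_{i<n}x_ib_{i,N}$. This is a meromorphic function on $Y$. Above the circle $|z|=R$, the functions $g_N$ converge uniformly to $g$. Their norms thus converge uniformly on this circle to a continuous function without zeros. For large $N$, the integrals in (1.3) are then bounded, and the winding numbers do not depend on $N$. Hence there exist $N_0$ and $A$ such that $g_N\neq0$ and
$$J_R(r,g_N)\geqslant-A(1+\ln r)\qquad\text{for all }N\geqslant N_0\text{ and }r\geqslant R .$$

Let $r\geqslant\max\{R,r_{N_0}\}$, and choose $N\geqslant N_0$ with $r_N\leqslant r\leqslant r_{N+1}$. By (3.4), Proposition 3.1.1 applies to the functions $b_{i,N}$, with $q=q_N$ and $C=1$. Together with (3.2), it gives
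$$T_R(r,x)\geqslant m(r,w)-\tfrac12\psi(r)-A(1+\ln r)-\ln(n+1).$$
Since $\ln r=o(\psi(r))$, assertion (2) follows. $\square$

### 3.3. Siegel's lemma on a fixed disc

We use the factorization theorem of [WM] in the following form, due to Gohberg and Krein [GK]. Let $W$ be a positive definite Hermitian matrix function on a circle, with absolutely convergent Fourier series. Then $W=B^*B$ on the circle, where $B$ and $B^{-1}$ are holomorphic in the disc and continuous on its closure.

*Proof of Theorem C.* Let $P$ be the matrix of size $(n+1)\times n$ whose first $n$ rows form the identity matrix and whose last row is $(f_0,\ldots,f_{n-1})$. Its columns are solutions of $(*)$, and $\det(P^*P)=\|f\|_2^2$.

Factor $P^*P=B^*B$ on the circle $|z|=r$, and put $Q=PB^{-1}$. Then $Q(z)$ is an isometry for $|z|=r$. Since $\ln|\det B|$ is harmonic in the disc and equals $\ln\|f\|_2$ on the circle,
$$\tfrac12\ln\det\big(Q(0)^*Q(0)\big)=\ln\|f(0)\|_2-\ln|\det B(0)|=-T^\circ(r,f).$$

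Let $v_1,\ldots,v_n$ be an orthonormal basis of eigenvectors of $Q(0)^*Q(0)$. The solutions $Qv_j$ have norm $1$ on the circle and are independent at $0$. Moreover,
$$\sum_{j=1}^n\ln\|Q(0)v_j\|_2=-T^\circ(r,f).$$
It remains to approximate $B^{-1}v_j$ uniformly on the closed disc by vectors of polynomials $u_j$, and to take $x^{(j)}=Pu_j$. $\square$

**3.3.1. Remark.** In §3.2, the small solutions at the various radii converge, but their limit is not algebroid. In general they need not converge even at one point.

Let $(a_k)_{k\geqslant1}$ be any sequence in the unit disc. Put $N_k=(k!)^2$, $e_k=(z/4^k)^{N_k}$ and
$$f=\Big(\sum_ke_k,\ \sum_ka_ke_k,\ -1\Big).$$
On the circle of radius $s_k=2\cdot4^k$, one has $|e_k|=2^{N_k}$ and $\sum_{j\neq k}|e_j|\leqslant e^{o(N_k)}$. So $T^\circ(s_k,f)\sim N_k\ln2$. Moreover, any entire solution $x$ satisfies $|x_0+a_kx_1|\,2^{N_k}\leqslant e^{o(N_k)}\|x\|_2$ on this circle. If $x(0)\neq0$, subharmonicity gives
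$$\ln\frac{|x_0(0)+a_kx_1(0)|}{\|x(0)\|_2}\leqslant T^\circ(s_k,x)-(1-o(1))\,T^\circ(s_k,f),$$
uniformly in $x$. Note that $x_2(0)=0$. Thus, for the smallest solution given by Theorem C at radius $s_k$ with $\varepsilon=1$, the ratio $x_0(0)/x_1(0)$ equals $-a_k+o(1)$.

## Chapter 4. Existential closedness

### 4.1. Proof of Theorem A

If $\lambda=0$, every non-constant meromorphic function has infinite height. Then $K=\mathbb C$ and $h=0$, so $K$ is not existentially closed by Corollary 2.2.1.

If $0<\lambda<+\infty$, then $K\cap\mathcal M=\mathbb C(z)$, and $K$ is the algebraic closure of $\mathbb C(z)$. For a tuple $x$ of algebraic functions, the Puiseux expansions at infinity give
$$T(r,x)=h_0(x)\ln r+O(1),$$
where $h_0$ is the usual height of function fields. Hence $h=h_0/\lambda$, and $K$ is existentially closed by [BH, Theorem 2.1].

Assume now that $\lambda=+\infty$, and let $k$ be either $K$ or $K_\infty$. By Corollary 2.2.1, we may assume that $h$ is not identically zero on $k$. By (1.1) and (1.4), there exists $g\in k$, meromorphic on $\mathbb C$ or outside a disc, such that $0<h(1,g)<+\infty$.

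Write $g=g_1/g_0$, where $g_0$ and $g_1$ are holomorphic without common zeros. By (1.3), $T(r,(1,g))$ differs by $O(\ln r)$ from
$$\varphi(r)=\int_0^{2\pi}\ln\max\{|g_0|,|g_1|\}(re^{i\theta})\,\frac{\mathrm d\theta}{2\pi}.$$
This is a convex function of $\ln r$. Since $\lambda=+\infty$, one has $\lim_{\mathfrak u}\varphi/\eta=h(1,g)$, and $\varphi(r)/\ln r$ is not bounded from above. By convexity, $\varphi(r)/\ln r\to+\infty$, and $\varphi$ is increasing for large $r$.

A theorem of Clunie [Cl] (see also [CK]) states that an increasing convex function of $\ln r$ which is not $O(\ln r)$ is asymptotic to the characteristic of an entire function. We thus obtain an entire function $w$ with $m(r,w)\sim\varphi(r)$.

Apply Theorem B to $w$, with $n=2$ and $\psi(r)=(m(r,w)\ln r)^{1/2}$. Note that $\psi(r)=o(m(r,w))$. By assertion (1), the tuple $f=(w,w_1,-1)$ belongs to $k^3$, and $h(f)=h(1,g)>0$. By assertion (2), every non-zero solution of $(*)$ in $k^3$ has height at least $h(f)$. Hence
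$$\mu(f)\geqslant h(f)>\tfrac12h(f).$$
By Corollary 2.2.1, the field $k$ is not existentially closed. $\square$

### 4.2. Complements

We keep the notation of the last case.

**4.2.1. Remark.** The same proof applies to every algebraically closed subfield of $k$ containing $w$ and $w_1$. It therefore covers the countably generated subfields containing these two functions. It also covers the variant of the definition in which one requires $T(r,(1,a))=O(\eta(r))$ for all $r$, and not only along $\mathfrak u$. The inequality $\mu(f)\geqslant h(f)$ passes to ultrapowers, so no ultrapower of $k$ is existentially closed.

The inequality $\mu(f)\leqslant\frac12h(f)$ has the form "for every $f$ there exists $x$". It holds in the algebraic closure of $\mathbb C(t)$ and fails in $k$. The two fields are therefore not elementarily equivalent, although their universal theories agree.

**4.2.2. Remark.** Our equation has two transcendental parameters, $w$ and $w_1$, and this number is minimal. Indeed, let $k_1\subset k$ be an algebraically closed subfield of transcendence degree one over $\mathbb C$. By the uniqueness of heights on function fields of curves [BH, Lemma 12.1], the height of $k_1$ is a non-negative multiple of the usual one. Siegel's lemma thus holds for equations with coefficients in $k_1$.

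**4.2.3. Remark.** For arbitrary $n$, let $X\subset\mathbb P^n_k$ be the hyperplane defined by the tuple $f$ of Theorem B. Its Chow form is $\det(f,u_1,\ldots,u_n)$, which has height $h(f)$. The inequality of successive minima of [Zh] would give points of $X(k)$ of height at most $h(f)/n+\varepsilon$. By Theorem B, the minimum of the height on $X(k)$ is exactly $h(f)$. The inequality therefore fails by the factor $\dim(X)+1$.
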